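\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\floatstyle{ruled}
\newfloat{Protocol}{h}{pro}

\title{\textbf{Binary interactive coding for insertions and deletions\\ beyond noise rate $1/8$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-party communication over a channel in which an adversary may substitute, insert and delete symbols, in the model of Braverman, Gelles, Mao and Ostrovsky. The optimal noise rate in this model is known for large alphabets. For the binary alphabet, only a small unspecified noise rate was known to be tolerable.

We give a deterministic, constant-rate, \emph{binary} coding scheme that tolerates a noise rate strictly above $1/8$. Under the early-output requirement, for which the original scheme tolerates $1/18-\eps$ over a large alphabet, ours tolerates more than $1/10$. The corresponding upper bounds for bits are $1/6$ and $1/8$, and we do not close this gap. The scheme rests on a reduction from simulating long protocols to exchanging constant-size messages between unsynchronized parties. The reduction loses an arbitrarily small amount of resilience.
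\end{abstract}

\section{Introduction}

An interactive coding scheme lets Alice and Bob complete a conversation even though an adversary, Eve, corrupts part of it. Schulman~\cite{Sch96} showed that a constant fraction of substitutions can be tolerated with a constant-factor increase in communication. The largest tolerable fraction is $1/4$ over large alphabets~\cite{BR14}, and concatenation with a binary code gives $1/8$ over bits. Efremenko, Kol and Saxena~\cite{EKS20} were the first to pass $1/8$. Gupta and Zhang~\cite{GZ22,GZ23} then reached $1/6$, which is optimal~\cite{EGH16}.

Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO} allowed Eve to insert and delete symbols as well, so that the parties no longer agree on the round number. Their main theorem gives a constant-rate scheme for noise rate $1/18-\eps$, over an alphabet whose size depends on~$\eps$. Sherstov and Wu~\cite{SW17} found the optimal noise rate for large alphabets. It is $1/6$ under the output convention of~\cite{BGMO}, and $1/4$ when early output is not required. Haeupler, Shahrasbi and Vitercik~\cite{HSV18} gave efficient schemes, including a binary one that tolerates a sufficiently small constant noise rate. To our knowledge, no explicit noise rate has been established for the binary channel.

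The usual routes to a binary scheme run into difficulties here. If each large symbol is replaced by a block of bits, the parties soon disagree on where the blocks begin. Moreover, the schemes of~\cite{GZ22,GZ23} use the fact that a word is far from its complement. This fails in edit distance, where a single shift turns $0101\cdots$ into $1010\cdots$.

\subsection{The noise model}

We use the message-driven model of~\cite{BGMO}. Alice speaks first, and a party sends one symbol whenever it receives one. Eve may deliver a symbol intact or apply one of two \emph{edit corruptions}. She may \emph{substitute} another symbol for it. She may also \emph{bounce} it, that is, delete it and hand a symbol of her choice back to the sender (an out-of-sync attack). Each counts as one corruption. Eve knows the scheme and both inputs.

If each party is scheduled to send $N$ symbols, noise rate $\rho$ means at most $2\rho N$ corruptions. We consider two output conventions. With \emph{early output}, as in~\cite{BGMO}, a party must answer once it has received $(1-2\rho)N$ symbols. With \emph{final output}, the run stops as soon as either party finishes, and both answer from what they have seen by then.

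\subsection{Results and techniques}

\textbf{Coding schemes over small alphabets.} Our main result is the following.

\begin{theorem}\label{thm:main}
Every noiseless binary protocol $\pi$ has a deterministic coding scheme over the binary alphabet, with communication $O(CC(\pi))$, that tolerates noise rate $1/10+10^{-6}$ with early output. The same holds for noise rate $1/8+10^{-6}$ with final output.
\end{theorem}

\begin{theorem}\label{thm:q}
For every alphabet size $q\ge2$ and every $\eps>0$, there are deterministic schemes with communication $O_{q,\eps}(CC(\pi))$ that tolerate noise rate $\frac{q-1}{6q-2}-\eps$ with early output, and $\frac{q-1}{4q}-\eps$ with final output.
\end{theorem}

For $q=2$, Theorem~\ref{thm:q} approaches $1/10$ and $1/8$. By the Plotkin bound, these values are the limit of concatenation with a fixed binary code, even against substitutions alone. Theorem~\ref{thm:main} shows that this limit can be passed against general edit corruptions. We have not optimized the margin $10^{-6}$.

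Our results fall short of determining the binary threshold. Substitutions alone rule out noise rates above $1/8$ with early output and above $1/6$ with final output (Appendix~\ref{app:upper}). Whether these bounds are tight for edit corruptions remains open. Like the schemes of~\cite{BGMO,SW17}, ours are not computationally efficient, and the constant in the communication is large.

\medskip\noindent
\textbf{A reduction to constant-size messages.} Each party divides its own rounds into blocks, and in each block it sends one tree-code symbol describing its history. The parties never try to align their blocks. We show that the simulation advances as long as a small fraction of these symbols can be list decoded. Only the final decision needs unique decoding.

The tree code we use is related to potent tree codes~\cite{GMS14,BGMO}, list tree codes~\cite{BE14} and sensitive layered codes~\cite{GZ23}. Describing protocol nodes by backward pointers is due to Braverman and Rao~\cite{BR14}. Our way of paying for long pointers adapts the liveliness counters of~\cite{BGMO}.

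\medskip\noindent
\textbf{Sending a message without synchronization.} Within a block, a message is sent as a periodic word, and different messages have widely separated periods. These words are due to Bukh and Ma~\cite{BM14} and were used for deletion codes in~\cite{BGH17}. We list decode them by the variance argument of Guruswami, Haeupler and Shahrasbi~\cite{GHS20}. This gives Theorem~\ref{thm:q}.

To pass the Plotkin bound, the period also carries a question, which the other party answers with occasional constant stretches. The use of questions goes back to Berlekamp~\cite{Ber64}, and questions sent over a noisy channel appear in~\cite{EKS20,GZ22,EKSZ22}. The new difficulty is that one bounce damages both directions. While confusing Bob, Eve can delete half of his question at no extra cost. We prove that these free deletions cannot hide the period of his word.

\section{Preliminaries}\label{sec:prelim}

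Logarithms are to base $2$, and the alphabet is $\mathbb Z_q$. At a constant-factor cost, we assume that $\pi$ is alternating and has even length~$T$. Its partial transcripts form a binary tree. Alice \emph{owns} the nodes of odd depth, and Bob owns those of positive even depth. The nodes along $\pi(x,y)$ are \emph{correct}.

An \emph{execution} is any finite initial part of a run. A \emph{round} of a party consists of sending a symbol and receiving the next one. The first symbol Bob receives only wakes him up. A party's \emph{view} is its input together with the symbols it has received.

For a set $I$ of transmissions, the \emph{cost} $c(I)$ is the number of corruptions in $I$. The \emph{length} $\lambda(I)$ counts $1$ for each bounced transmission and $1/2$ for each other one. Transmissions that are not bounced alternate in direction. Hence the number $a$ of symbols that a party sends in an interval $I$ satisfies
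\begin{equation}\label{eq:sent}
\lambda(I)-c(I)-\tfrac12\le a\le\lambda(I)+\tfrac12 .
\end{equation}

\paragraph{Steps.} We argue from Bob's side throughout; the arguments for Alice are symmetric. \emph{Step} $t$ is the interval of transmissions forming Bob's round~$t$. If his symbol is bounced, the step is a \emph{skip}, and Alice is silent in it. Otherwise she sends $1+d(t)$ symbols, of which the first $d(t)$ are bounced. For a skip put $d(t)=0$.

Let $e(t)\in\{0,1\}$ be the number of corrupted symbols reaching Bob in step $t$, and let $z(t)\ge d(t)$ be the number reaching Alice. The step has cost $e(t)+z(t)$ and length $1+d(t)$. Let $u(t)$ be the last symbol Alice has sent by the end of step $t$. (For a party that has not yet spoken, take the first symbol it will send.) An interval $I$ lying inside one step, or before the first step, has at most two transmissions that are not bounced, so
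\begin{equation}\label{eq:onestep}
\lambda(I)\le c(I)+1 .
\end{equation}

\paragraph{Two executions.} Suppose that Bob sends and receives the same symbols in two executions, indexed by $j=1,2$. We call his partners Alice~1 and Alice~2. For a set $X$ of steps, put
\[
z(X)=\sum_{t\in X}\bigl(z_1(t)+z_2(t)\bigr),\qquad \|X\|=|X|+z(X),\qquad G=\{t: e_1(t)=e_2(t)=0\}.
\]
Each Alice sends at most $\|X\|$ symbols during $X$. In a step $t\in G$ both of them speak, and $u_1(t)=u_2(t)$. Finally,
\begin{equation}\label{eq:two}
c_1(X)+c_2(X)\ge\|X\|-|G\cap X|,\qquad \lambda_1(X)+\lambda_2(X)\le2|X|+z(X).
\end{equation}

\section{Collision-sparse tree codes}\label{sec:tree}

Consider the graph on $\{0,1\}^*\times\{0,1,2,\dots\}$ in which $(h,j)$ is joined to $(h0,j)$, $(h1,j)$ and $(h,j+1)$. Its degree is at most $5$. We think of $h$ as the sender's history and of $j$ as the receiver's clock. The \emph{origin} is the vertex with empty $h$ and $j=0$. A \emph{region} is a connected set of vertices containing the origin.

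\begin{definition}[Collision-Sparse Tree Code]
Let $C:\{0,1\}^*\to\Gamma$. A \emph{collision} in a region $Z$ is a triple $(h,h',j)$ with $h\ne h'$, $C(h)=C(h')$ and $(h,j),(h',j)\in Z$. We call $C$ \emph{$(K,\gamma,m)$-sparse} if, in every region of at most $Km$ vertices, every family of collisions with distinct $h$'s and distinct $j$'s has size less than $\gamma m$.
\end{definition}

\begin{theorem}\label{thm:tree}
Let $K,m$ be positive integers and $\gamma>0$. If $|\Gamma|>108^{2K/\gamma}$, then a $(K,\gamma,m)$-sparse tree code exists.
\end{theorem}

\begin{proof}
Choose the values of $C$ uniformly and independently. A region of at most $Km$ vertices is traced by a walk of $2Km$ moves that is allowed to stay in place. So there are at most $36^{Km}$ such regions. A family of collisions with distinct $j$'s is specified by marking each vertex as first, second or unused, which can be done in at most $3^{Km}$ ways.

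If the family has at least $\gamma m$ distinct $h$'s, the graph formed by its pairs $\{h,h'\}$ contains a forest with at least $\gamma m/2$ edges. All its equalities therefore hold with probability at most $|\Gamma|^{-\gamma m/2}$. A union bound finishes the proof.
\end{proof}

\subsection{Decoding from lists}

The decoder receives at most $m$ lists $\Lambda_1,\Lambda_2,\ldots\subseteq\Gamma$, each of size at most $\ell$. An \emph{entry} is a pair $(\sigma,j)$ with $\sigma\in\Lambda_j$. The decoder has an integer parameter $D$ and keeps a region $Z$, initially the origin alone. On receiving $\Lambda_j$, it repeats the following operation for as long as possible.

\begin{quote}
Find $s\ge1$ unassigned entries and a region $Z'\supseteq Z$ with $|Z'\setminus Z|\le Ds$, such that each of these entries $(\sigma,i)$ has a vertex $(h,i)\in Z'$ with $C(h)=\sigma$. Permanently assign such an $h$ to each of the entries, and replace $Z$ by $Z'$.
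\end{quote}

Ties are broken by a fixed rule. The decoder then outputs the strings currently assigned to entries of $\Lambda_j$. Since each entry is used once, we always have $|Z|\le1+D\ell m$.

\begin{lemma}\label{lem:decode}
Let $C$ be $(K,\gamma,m)$-sparse with $K\ge D\ell+\ell+3$. Let $h_1,\dots,h_p$ be strings of length at most $(\ell+1)m$, each a proper prefix of the next. Let $j_1<\dots<j_p$ satisfy $C(h_i)\in\Lambda_{j_i}$. Then the decoder outputs $h_i$ at time $j_i$ for all but at most $(\gamma+(\ell+2)/D)m$ indices~$i$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a monotone path from the origin through the points $(h_i,j_i)$. It has at most $(\ell+2)m$ edges. Call $i$ \emph{stolen} if the entry $(C(h_i),j_i)$ is ever assigned a string other than $h_i$. Each stolen index gives a collision in the union of $\Pi$ and the final $Z$. This region has at most $Km$ vertices, so fewer than $\gamma m$ indices are stolen.

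Call $i$ \emph{late} if its entry is unassigned when the decoder stops at time $j_i$. For a late $i$, the point $(h_i,j_i)$ lies outside $Z$ at that moment. Let $\Pi_i$ be the maximal subpath of $\Pi$ that ends there and avoids this $Z$. The entry of every point on $\Pi_i$ is then stolen or unassigned. Since the decoder could not add $\Pi_i$ to $Z$, fewer than $|\Pi_i|/D$ of them are unassigned.

Take $\Pi_i$ for the last late index, then for the last late index not yet covered, and so on. These subpaths are disjoint and cover all late points. So at most $(\ell+2)m/D$ indices are late and not stolen. Every index that is neither late nor stolen is decoded correctly.
\end{proof}

\section{A coding scheme with an arbitrary alphabet size}\label{sec:general}

A \emph{block code} with message set $\Gamma$ and length $B$ tells a party how to act for $B$ rounds, given a message in $\Gamma$ and the symbols received during these rounds. At the end of the block, the party computes a list of messages. Each party runs one block after another, according to its own round count. A \emph{segment} is an interval of transmissions in which no party moves to a new block, except possibly with the first transmission.

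\begin{definition}[Exchange Code]
Call a segment $I$ \emph{clear} if $\lambda(I)\ge\eta B$ and $c(I)\le\tau^*\lambda(I)$. A block code is a \emph{$(\tau^*,\eta,\ell)$-exchange code} if the following properties hold, and also hold with the parties interchanged.
\begin{description}
\item[Listing.] Lists have size at most $\ell$. Alice's message during a clear segment is on the list that Bob computes at the end of his current block.
\item[Separation.] Consider two executions in which Bob has the same messages and receives the same symbols. Let $I$ be an interval of steps that is a segment in both. If Alice's two messages during $I$ differ, then
\[
\sum_{j=1,2}\bigl(c_j(I)-\tau^*\lambda_j(I)\bigr)\ge-\eta B.
\]
\end{description}
We call $\tau^*\le1/2$ \emph{feasible} if for every $\eta>0$ there is an $\ell$ such that, for every finite $\Gamma$, such codes exist with arbitrarily large $B$.
\end{definition}

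\begin{theorem}\label{thm:reduction}
Let $\tau^*$ be feasible over $\mathbb Z_q$ and let $\tau<\tau^*$. There is a constant $C_0$ such that, for every $\pi$ and every $n\ge C_0T$, some deterministic scheme over $\mathbb Z_q$ has the following property. In every execution with at most $\tau n$ corruptions in which the larger of the two round counts lies in $[n,2n]$, each party's view determines $\pi(x,y)$.
\end{theorem}

A party can thus find its output by exhaustive search over such executions. To prove the theorem, set $\eta=(\tau^*-\tau)/11$ and take the corresponding $\ell$. Put
\[
\mu=\lceil3/\eta\rceil,\qquad \gamma=\frac{\eta}{8\mu},\qquad D=\Bigl\lceil\frac{\ell+2}{\gamma}\Bigr\rceil,\qquad K=D\ell+2\ell+9 .
\]
Choose $\Gamma$ as in Theorem~\ref{thm:tree}, and then an exchange code with $\eta B\ge8$. None of these choices depends on $T$ or $n$. Each party starts at most $m=\lceil2n/B\rceil+1$ blocks, and $mB\le3n$ when $C_0$ is large. Fix a $(K,\gamma,m)$-sparse tree code $C$.

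Each party keeps a binary \emph{history}, in which it announces nodes that it owns. The \emph{record} of a node $v$ consists of the bit $1$, a self-delimiting encoding of an integer $g$, and the last two bits of $v$ (padded at depth~$1$). It means that the grandparent of $v$ is the party's $g$-th most recently announced node. The root counts as announced first, and serves as the grandparent at depths $1$ and $2$. A record has $2\lfloor\log g\rfloor+4$ bits.

\begin{Protocol}[H]
\caption{The simulation, from Alice's side. Bob's side is symmetric.}
\small
Start with an empty history $h$. For $j=1,2,\dots$:
\begin{enumerate}
\item Run a block with message $C(h)$, and pass the resulting list $\Lambda_j$ to the decoder.
\item For each string $h'$ that the decoder outputs:
\begin{enumerate}
\item Read $h'$ as a set of nodes announced by Bob. The set is empty if $h'$ is malformed.
\item Walk down from the root. On Alice's turns follow her input. On Bob's turns move to the unique child in the set, and stop if there is no unique child.
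\item If the walk meets a node of Alice's that she has not announced, \emph{request} the first such node~$v$.
\item If $v$ has now been requested at least as many times as its record has bits, append the record to $h$.
\end{enumerate}
\item Append $0$ to $h$.
\end{enumerate}
\end{Protocol}

There are at most $\ell$ requests per block, so a history has length at most $(\ell+1)m$. A party announces only nodes that agree with its input. Call a history \emph{complete} if it contains all of its owner's correct nodes.

\begin{lemma}\label{lem:progress}
If $C_0$ is large enough, an execution has at most $\eta m$ disjoint clear segments during which at least one of the two histories being sent is incomplete.
\end{lemma}

\begin{proof}
We first bound the number of requests for correct nodes. Let $g_v$ be the value of $g$ at the last request for $v$, or $1$ if there is no request. The length of a pending record never decreases, so $v$ is requested at most $2\log g_v+4$ times. The pointers along one party's requested correct nodes telescope to at most $\ell m+1$. By concavity, correct nodes receive at most
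\begin{equation}\label{eq:requests}
T\bigl(2\log(1+4\ell m/T)+4\bigr)
\end{equation}
requests in total.

Suppose that there are more than $\eta m$ segments as in the statement. By~\eqref{eq:sent}, each party sends at least $\eta B/3$ symbols in a clear segment, so a block contains at most $\mu$ of the segments. Keep every $\mu$-th segment, starting with the first, and discard the last one kept. At least $\eta m/\mu-1$ segments remain, and for each party they lie in distinct finished blocks. Apply Listing and Lemma~\ref{lem:decode} in both directions. For all but $4\gamma m=\eta m/(2\mu)$ of these segments, each party's decoder outputs the other's history at the end of the block.

Fix a segment for which this happens. Let $v$ be the shallowest correct node missing from its owner's history, and say that Alice owns it. Bob's history contains all his correct nodes above $v$, and none of their siblings. Alice's walk therefore reaches $v$. She requests $v$, unless an earlier request at the end of the same block has just announced it.

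Hence correct nodes receive at least $\eta m/(2\mu)-1$ requests. This exceeds~\eqref{eq:requests} when $m/T$ is a large enough constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Suppose that two executions as in the theorem give Bob the same view but have different transcripts $\pi(x_1,y)\ne\pi(x_2,y)$. The transcripts first differ at a pair of sibling nodes owned by Alice, and each Alice can announce only her own member of this pair. So whenever the two Alices send equal histories, both histories are incomplete.

Write $\Phi(I)=\sum_j(c_j(I)-\tau^*\lambda_j(I))$. By~\eqref{eq:sent}, the value of $\Phi$ on the entire executions is at most $2\tau n-2\tau^*n+1=-22\eta n+1$.

Remove the at most $2m$ steps in which one of the Alices starts a block, and the transmissions outside Bob's completed steps. By~\eqref{eq:onestep}, the removed parts contribute at least $-4m-4\ge-\eta mB$ to $\Phi$. Cut what remains at Bob's block boundaries. This gives at most $3m$ intervals $I_1,I_2,\dots$, each a segment in both executions. Each satisfies $\Phi(I_i)\ge-2\tau^*|I_i|\ge-B$.

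Call $I_i$ \emph{deficient} if $\Phi(I_i)<-\eta B$. A deficient interval is clear in at least one execution, and by Separation the two Alices send the same message in it. By Lemma~\ref{lem:progress}, their histories are equal in at most $2\eta m$ deficient intervals.

Every other deficient interval $I_i$ gives a collision between the histories $h_{1,i}$ and $h_{2,i}$ of the two Alices, at clock value $i$. These collisions lie in the region formed by two monotone paths through the points $(h_{j,i},i)$, which has at most $1+2(\ell+4)m\le Km$ vertices. At most $\mu$ intervals that are clear in execution $j$ share the same $h_{j,i}$. Sparsity therefore bounds the number of these intervals by $2\mu\gamma m\le\eta m$.

Altogether, $\Phi\ge-\eta mB-3\eta mB-3\eta mB\ge-21\eta n$. This is a contradiction for $n>1/\eta$.
\end{proof}

\subsection{Exchange codes from periodic words}

Let $M$ be a large integer. From now on, asymptotic notation refers to $M\to\infty$ with $q,\eta,\Gamma$ fixed, uniformly over executions. Put $L_k=M^{2k-1}$ and $P_k=M^{2k}$. \emph{Wave $k$} is the word whose $i$-th symbol is $\lfloor i/L_k\rfloor\bmod q$. Among any $a$ consecutive symbols of this wave, each letter occurs $a/q\pm L_k$ times.

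The next lemma gives Listing. It allows constant stretches, called \emph{flat}, which we will need in Section~\ref{sec:binary}. Its proof is in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}
Assign disjoint intervals of indices in $\{1,\dots,k_0\}$ to the pairs (party, message), and let $B$ be a multiple of $MP_{k_0}$. Suppose that every block sent consists of $O(B/(MP_{k_0}))$ stretches, each of them flat or part of a wave whose index is assigned to the sender and its message. Suppose also that any $a$ consecutive symbols of a block include at most $\beta a+o(B)$ flat ones. If
\[
\nu=(1-1/q)(1-\beta)-(2-1/q)\tau^*>0,
\]
then for large $M$ there are lists satisfying Listing with $\ell=\lceil4/(\nu\eta)^2\rceil$.
\end{lemma}

\begin{lemma}\label{lem:q}
The value $\tau^*=(q-1)/(2q)$ is feasible over $\mathbb Z_q$.
\end{lemma}

\begin{proof}
Give each pair (party, message) its own wave, and let $B=MP_{2|\Gamma|}$. Lemma~\ref{lem:list} applies with $\beta=0$ and $\nu=(q-1)/(2q^2)$.

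For Separation, let Alice~1 have the shorter run length $L$. Cut $I$ wherever $u_2$ changes, which gives $O(B/(ML))$ pieces. In a piece $J$, the steps of $G$ correspond to distinct symbols of Alice~1 that all equal one letter. So there are at most $\|J\|/q+L$ of them, and $|G\cap I|\le\|I\|/q+o(B)$. By~\eqref{eq:two},
\[
c_1(I)+c_2(I)\ge2\tau^*\|I\|-o(B)\ge\tau^*\bigl(\lambda_1(I)+\lambda_2(I)\bigr)-o(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $\tau^*$ be feasible, and let $N$ be a large constant multiple of $T$. For final output, apply Theorem~\ref{thm:reduction} with $n=N-1$. This handles every $\rho<\tau^*/2$. For early output, take $n=\lfloor(1-2\rho)N\rfloor-1$. This handles every $\rho<\tau^*/(2+2\tau^*)$, since then $2\rho/(1-2\rho)<\tau^*$ and $N\le2n$. Now substitute the value from Lemma~\ref{lem:q}.
\end{proof}

\section{A coding scheme with a binary alphabet}\label{sec:binary}

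In this section $q=2$, $\beta=1/40$, $\delta=10^{-5}$ and $\tau^*=1/4+\delta$.

\begin{theorem}\label{thm:binary}
The value $\tau^*=1/4+10^{-5}$ is feasible over the binary alphabet.
\end{theorem}

We have $\tau^*/2>1/8+10^{-6}$ and $\tau^*/(2+2\tau^*)>1/10+10^{-6}$. So Theorem~\ref{thm:main} follows in the same way as Theorem~\ref{thm:q}.

Write $\Gamma=\{1,\dots,|\Gamma|\}$, where we may assume $|\Gamma|\ge3$. Below, $x$ denotes a message. A \emph{question} is a map $Q:\Gamma\to\{0,1,*\}$, and a \emph{label} is a triple (party, message, question). Number the labels $1,\dots,k_0$ so that labels with the same party and message are consecutive. Let $M$ be a multiple of $40$, and put
\[
V_x=M^xP_{k_0}\quad(x\in\Gamma),\qquad W=MV_{|\Gamma|},\qquad F=MW,\qquad B=MF .
\]
A block is divided into \emph{phases} of $F$ rounds, and a phase into \emph{windows} of $W$ rounds. A party with message $x$ also divides its block into cells of $V_x$ rounds. The first $\beta V_x$ rounds of each cell form a \emph{slot}.

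For $v\in\{0,1\}^W$, let $N_k(v)$ be the Hamming distance from $v$ to the nearest word that is constant on each aligned cell of length $P_k$. This quantity is nondecreasing in $k$, and $N_0(v)=0$.

\begin{Protocol}[H]
\caption{One block, for a party with message $x$.}\label{pro:block}
\small
\begin{enumerate}
\item At the start of each phase, choose a question by the rule below. This fixes the party's label $k$ for the phase.
\item Each window has a \emph{role} in $\{0,1,*\}$. With role $*$, send wave $k$. With role $b\in\{0,1\}$, send the flat bit $b$ in the slots and wave $k$ elsewhere.
\item The first window has role $*$. After a window in which the word $v$ was received, find the least $k'\le k_0$ with $N_{k'}(v)>W/19$. If it exists and is a label of the other party, with question $Q'$, the next role is $Q'(x)$. Otherwise the next role is $*$.
\end{enumerate}
\end{Protocol}

Fix the symbols that Bob sends and receives in a phase. An \emph{explanation by $x$} is a way to fill in the transmissions of these $F$ steps so that Alice follows Protocol~\ref{pro:block} within one block, with message $x$. She may start anywhere in that block, with any past, and may choose her questions arbitrarily. Let $s_x$ be the least value of $c-\tau^*\lambda$ over all explanations by $x$. Bob can compute $s_x$ at the end of the phase. Skipping every step is always an explanation, so $|s_x|\le F$.

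The next lemma says that messages with answers $0$ and $1$ are separated beyond the Plotkin bound. Its proof is in Appendix~\ref{app:phase}.

\begin{lemma}\label{lem:phase}
Suppose that Bob asks $Q$ in a phase, and that $Q(x_1)\ne Q(x_2)$. Then $s_{x_1}+s_{x_2}\ge-2\delta F-o(F)$. If $\{Q(x_1),Q(x_2)\}=\{0,1\}$, then $s_{x_1}+s_{x_2}\ge5\delta F$ for large $M$.
\end{lemma}

\paragraph{Choosing the question.} We follow Blackwell's approachability strategy~\cite{Bla56}. Bob keeps a \emph{debt} $Y_{xx'}$ for each unordered pair of distinct messages. All debts are zero at the start of a block. After each phase he sets
\[
Y_{xx'}\leftarrow\max\{0,\;Y_{xx'}-s_x-s_{x'}\}.
\]
If all debts are zero, he asks a fixed question. Otherwise he gives each $x$ a weight $w_x$ proportional to $\sum_{x'}Y_{xx'}$, with total weight $1$. Every debt is counted twice, so $w_x\le1/2$. Starting from singletons, he repeatedly merges the two lightest classes until three classes remain. Each class still has weight at most $1/2$. His question maps the lightest class to $*$, and the other two to $0$ and $1$.

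\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Lemma~\ref{lem:list} gives Listing, with $\nu>1/10$. It remains to prove Separation.

Consider a phase that starts with a nonzero debt. Let $a_0,a_1,a_*$ be the weights of the classes, and let $\bar s_0,\bar s_1,\bar s_*$ be the minima of $s_x$ on them. Then
\[
2\sum_xw_xs_x\ge(1-2a_*)(\bar s_0+\bar s_1)+(1-2a_1)(\bar s_0+\bar s_*)+(1-2a_0)(\bar s_1+\bar s_*).
\]
The three coefficients are nonnegative and sum to $1$, and the first is at least $1/3$. By Lemma~\ref{lem:phase}, the right side is at least $\frac53\delta F-\frac43\delta F-o(F)\ge0$.

Thus $\sum Y_{xx'}(s_x+s_{x'})\ge0$ in every phase, and $\sum Y_{xx'}^2$ grows by $O(F^2)$ per phase. A block has $M$ phases, so every debt stays $O(\sqrt M\,F)=o(B)$. By the update rule, the sum of $s_x+s_{x'}$ over any consecutive phases is at least minus the debt after the last of them. This sum is therefore at least $-o(B)$.

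Now take two executions and an interval $I$ as in Separation, with messages $x_1\ne x_2$. In each full phase inside $I$, the executions are explanations by $x_1$ and $x_2$. So these phases contribute at least $-o(B)$ to $\sum_j(c_j-\tau^*\lambda_j)$. The at most two partial phases contribute at least $-2F=-o(B)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ber64} E.~R. Berlekamp. \emph{Block coding with noiseless feedback}. PhD thesis, MIT, 1964.
\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6:1--8, 1956.
\bibitem{BE14} M.~Braverman and K.~Efremenko. List and unique coding for interactive communication in the presence of adversarial noise. In \emph{FOCS}, 2014.
\bibitem{BGMO} M.~Braverman, R.~Gelles, J.~Mao, and R.~Ostrovsky. Coding for interactive communication correcting insertions and deletions. arXiv:1508.00514, 2015.
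\bibitem{BR14} M.~Braverman and A.~Rao. Toward coding for maximum errors in interactive communication. \emph{IEEE Trans. Inf. Theory}, 60(11):7248--7255, 2014.
\bibitem{BGH17} B.~Bukh, V.~Guruswami, and J.~H{\aa}stad. An improved bound on the fraction of correctable deletions. \emph{IEEE Trans. Inf. Theory}, 63(1), 2017.
\bibitem{BM14} B.~Bukh and J.~Ma. Longest common subsequences in sets of words. \emph{SIAM J. Discrete Math.}, 28(4), 2014.
\bibitem{EGH16} K.~Efremenko, R.~Gelles, and B.~Haeupler. Maximal noise in interactive communication over erasure channels and channels with feedback. arXiv:1501.00624, 2015.
\bibitem{EKS20} K.~Efremenko, G.~Kol, and R.~R. Saxena. Binary interactive error resilience beyond $1/8$. In \emph{FOCS}, 2020.
\bibitem{EKSZ22} K.~Efremenko, G.~Kol, R.~R. Saxena, and Z.~Zhang. Binary codes with resilience beyond $1/4$ via interaction. ECCC TR22-129, 2022.
\bibitem{GMS14} R.~Gelles, A.~Moitra, and A.~Sahai. Efficient coding for interactive communication. \emph{IEEE Trans. Inf. Theory}, 60(3):1899--1913, 2014.
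\bibitem{GZ22} M.~Gupta and R.~Y. Zhang. The optimal error resilience of interactive communication over binary channels. arXiv:2110.15395, 2021.
\bibitem{GZ23} M.~Gupta and R.~Y. Zhang. Efficient interactive coding achieving optimal error resilience over the binary channel. arXiv:2207.01144, 2022.
\bibitem{GHS20} V.~Guruswami, B.~Haeupler, and A.~Shahrasbi. Optimally resilient codes for list-decoding from insertions and deletions. arXiv:1909.10683, 2019.
\bibitem{HSV18} B.~Haeupler, A.~Shahrasbi, and E.~Vitercik. Synchronization strings: channel simulations and interactive coding for insertions and deletions. arXiv:1707.04233, 2017.
\bibitem{Sch96} L.~J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inf. Theory}, 42(6):1745--1756, 1996.
\bibitem{SW17} A.~A. Sherstov and P.~Wu. Optimal interactive coding for insertions, deletions, and substitutions. ECCC TR17-079, 2017.
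\end{thebibliography}

\appendix

\section{Deferred proof from Section~\ref{sec:general}}\label{app:list}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $R_0(t)\in\mathbb R^q$ be the indicator vector of the symbol that Bob receives in round $t$ of his block. Let $R_k(t)$ be the average of $R_0$ over the aligned cell of length $P_k$ containing $t$. Inner products below are summed over the block.

If a message of Alice has indices $k+1,\dots,k'$, Bob lists it when $\|R_k-R_{k'}\|_2^2\ge B/\ell$. The cell partitions are nested, so these differences are orthogonal for distinct messages, and their squared norms sum to at most $\|R_0\|_2^2=B$. Hence the list has size at most $\ell$.

Consider a clear segment in which Alice sends this message, and let $I$ be the set of steps lying entirely inside it. By~\eqref{eq:onestep}, applied to the two ends of the segment,
\begin{equation}\label{eq:margin}
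(1-1/q)(1-\beta)\lambda(I)-(2-1/q)c(I)\ge\nu\eta B-2 .
\end{equation}
If $t\in I$ and $u(t)$ is a wave symbol, let $\phi(t)$ be the indicator vector of $u(t)$ minus $(1/q,\dots,1/q)$. Otherwise let $\phi(t)=0$. Then $\|\phi\|_2^2\le B$. Write $e$ and $d$ for the sums of $e(t)$ and $d(t)$ over $I$.

A step of $I$ with $e(t)=0$ contributes $1-1/q$ to $\langle R_0,\phi\rangle$, unless its symbol is flat, in which case it contributes $0$. Any other step contributes at least $-1/q$. Also, $\phi$ changes $O(B/(MP_k))$ times, so it is constant on all cells of length $P_k$ apart from cells of total length $o(B)$. Therefore
\[
\langle R_k,\phi\rangle\ge\langle R_0,\phi\rangle-o(B)\ge(1-1/q)\bigl(|I|-\beta\lambda(I)\bigr)-e-o(B).
\]

Next, remove the steps in which Alice starts a stretch, and cut $I$ at the boundaries of the cells of length $P_{k'}$. This leaves $O(B/P_{k'})$ pieces. On a piece where Alice sends a wave, $R_{k'}$ is a fixed probability vector $p$. Give the letter $\sigma$ the value $p_\sigma-1/q\in[-1/q,1-1/q]$. The values of the symbols Alice sends in the piece sum to at most $qL_{k'}$. To obtain the sum of the values of $u(t)$, we remove her bounced symbols and add one term for each skip. There are at most $e$ skips, so
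\[
\langle R_{k'},\phi\rangle\le d/q+(1-1/q)e+o(B).
\]

Subtract the two estimates, and use $|I|=\lambda(I)-d$, $d+e\le c(I)$ and~\eqref{eq:margin}. This gives $\langle R_k-R_{k'},\phi\rangle\ge\nu\eta B/2$ for large $M$. By the Cauchy--Schwarz inequality, the message is listed.
\end{proof}

\section{Deferred proof from Section~\ref{sec:binary}}\label{app:phase}

We prove Lemma~\ref{lem:phase}. Fix explanations of the phase by $x_1$ and $x_2$, and use the notation for two executions from Section~\ref{sec:prelim}. Let $k$ be Bob's label, and let $z$ denote $z(X)$ for the whole phase. Since $\tau^*<1/3$, by~\eqref{eq:two} it suffices to prove
\begin{equation}\label{eq:goal}
c_1+c_2-z/3\ge
\begin{cases}
F/2-o(F)&\text{always},\\
F/2+7\delta F&\text{if }\{Q(x_1),Q(x_2)\}=\{0,1\}.
\end{cases}
\end{equation}
If $z>F$, this follows from $c_1+c_2\ge z$. So assume $z\le F$. Each Alice then sends at most $2F$ symbols in the phase.

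Let $S$ be the set of steps $t\in G$ for which both $u_1(t)$ and $u_2(t)$ are flat symbols. Define the \emph{surplus} of a set of steps by
\[
\Delta(X)=\tfrac12\|X\|+\tfrac16z(X)-|(G\setminus S)\cap X|,
\]
and let $\Delta$ be the surplus of the whole phase. By~\eqref{eq:two},
\begin{equation}\label{eq:surplus}
c_1+c_2-z/3\ge F/2+\Delta-|S| .
\end{equation}
We will show that wrong roles force a surplus, that this surplus pays for $S$, and that opposite roles force a surplus of their own.

A \emph{break} is a step in which Bob or one of the Alices starts a new flat stretch or wave stretch. An interval $J$ contains $O(\|J\|/V_1+1)$ breaks. Call an interval \emph{steady} if it contains none. The three speakers always have distinct labels, so the run lengths of their waves differ by factors of at least $M^2$.

\begin{claim}\label{clm:base}
If $X$ is a union of $O(F/V_1)$ intervals, then $z(X)/6-o(F)\le\Delta(X)\le\Delta+o(F)$.
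\end{claim}

\begin{proof}
Remove the breaks to split $X$ into $O(F/V_1)$ steady intervals. An interval in which both Alices are flat contains no step of $G\setminus S$. In any other interval $J$, consider the Alice whose wave has the shortest run length $L$. Cut $J$ wherever the other Alice's $u$ changes. There are $O(\|J\|/(ML)+1)$ pieces, and a piece $J'$ contains at most $\|J'\|/2+L$ steps of $G$.

Summing gives $|(G\setminus S)\cap X|\le\|X\|/2+o(F)$, which is the first inequality. The second follows by applying the first to the complement of $X$.
\end{proof}

Call a window of Alice~$j$ \emph{wrong} if she sends a symbol of it during the phase and its role is not $Q(x_j)$. Let $\omega$ be the total number of wrong windows of the two Alices.

\begin{claim}\label{clm:wrong}
$\omega W\le184\Delta+o(F)$.
\end{claim}

\begin{proof}
Say that a window \emph{fails} if all its $W$ symbols are received during the phase, but the label decoded from them is not $k$. All but at most four wrong windows directly follow a failing one. By Claim~\ref{clm:base}, at most $20z/W\le(120\Delta+o(F))/W$ failing windows have more than $W/20$ corrupted received symbols.

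Consider any other failing window, say of Alice~$j$, with received word $v$. Let $I$ consist of the steps strictly between those of its first and last receptions. We will show that
\begin{equation}\label{eq:price}
\Delta(I)\ge W/32 .
\end{equation}
For each Alice these intervals are disjoint, and there are $O(F/W)$ of them. By Claim~\ref{clm:base}, each Alice then has at most $(32\Delta+o(F))/W$ such windows, which proves the claim.

We have $|G\cap I|\le W$, so~\eqref{eq:price} holds if $\|I\|\ge3W$. Assume that $\|I\|<3W$. A step brings Alice at most one uncorrupted symbol, so $|I|\ge19W/20-2$.

Bob's symbol changes $O(W/L_k)$ times during $I$. Hence, after at most $W/20$ symbols of $v$ are corrected, the word has $O(W/L_k)$ runs. Since $P_{k-1}=L_k/M$, we get $N_{k-1}(v)\le W/20+o(W)\le W/19$. The window fails, so we must also have $N_k(v)\le W/19$.

Let $v'$ be a word at distance at most $W/19$ from $v$ that is constant on cells of length $P_k$. For $t\in I$, let $b(t)$ be the bit Bob sends. Let $b'(t)$ be the bit of $v'$ at the position of Alice~$j$'s latest reception by the end of step $t$. Then $b'$ changes at most $W/P_k$ times. If $t\in G$ and $b(t)\ne b'(t)$, this reception occurs in step $t$, and it is either corrupted or differs from $v'$. So there are at most $W/20+W/19$ such steps.

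It remains to count $E=\{t\in(G\setminus S)\cap I: b(t)=b'(t)\}$. The breaks and Bob's flat steps number at most $\beta|I|+o(W)$. The rest of $I$ splits into $O(W/V_1)$ steady intervals $J$ on which Bob sends wave $k$. We may ignore those on which both Alices are flat. On each of the others, let Alice~$i$ be the Alice whose wave has the shortest run length $L$.

In both cases below, we use the balance of a wave only on pieces cut out by signals whose run lengths are at least $M$ times larger. Each piece contributes an error of at most one run length of that wave. The errors, written ``err'', therefore sum to $o(W)$ over all $J$.

\emph{Case 1: $L<L_k$.} Cutting at the changes of $b'$ shows that $b=b'$ on at most $|J|/2+\mathrm{err}$ steps. Cut further at the changes of $b$ and of $u_{3-i}$, and use the balance of Alice~$i$'s wave on each piece with $b=b'$. This gives $|E\cap J|\le|J|/4+z(J)/2+\mathrm{err}$.

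\emph{Case 2: $L>L_k$.} Let $A$ be the number of steps of $J$ with $u_1(t)=u_2(t)$. Cut at the changes of $u_1$, $u_2$ and $b'$, and use the balance of Bob's wave. This gives $2|E\cap J|\le A+\mathrm{err}$.

Now cut only at the changes of $u_{3-i}$. Up to err, Alice~$i$ sends as many symbols equal to the current $u_{3-i}(t)$ as symbols different from it. There are at least $|E\cap J|$ symbols of the first kind. A symbol of the second kind is either bounced or ends a step with $u_1(t)\ne u_2(t)$. Hence $|E\cap J|\le|J|-A+z(J)+\mathrm{err}$. Adding the two bounds gives $3|E\cap J|\le|J|+z(J)+\mathrm{err}$.

In both cases $|E\cap J|\le|J|/3+z(J)/2+\mathrm{err}$. Consequently,
\[
\Delta(I)\ge\Bigl(\frac16-\beta\Bigr)|I|-\frac W{20}-\frac W{19}-o(W)
\ge\Bigl(\frac{17}{120}\cdot\frac{19}{20}-\frac1{20}-\frac1{19}-o(1)\Bigr)W .
\]
The constant exceeds $0.0319>1/32$, which proves~\eqref{eq:price}.
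\end{proof}

We now name the Alices so that $V_{x_1}>V_{x_2}$. The \emph{span} of a window or slot is the interval of steps from the first to the last symbol of it that is sent in the phase. Let $H$ be the union of the spans of the wrong windows. It consists of $O(F/W)$ intervals, and $|G\cap H|\le\omega W$. Let $U$ be the union of the spans of Alice~1's slots. It consists of $O(F/V_{x_1})$ intervals. Any $a$ consecutive symbols of Alice~$j$ include $\beta a\pm V_{x_j}$ slot symbols.

\begin{claim}\label{clm:loss}
$|S|\le\frac{41}{80}\Delta+o(F)$.
\end{claim}

\begin{proof}
Since $Q(x_1)\ne Q(x_2)$, the Alices can send equal flat bits only if one of their windows is wrong. So $S\subseteq U\cap H$. By the definition of the surplus, $\|X\|\le2|G\cap X|+2\Delta(X)$ for every $X$. Each step of $G\cap U$ contains a slot symbol of Alice~1, and each step of $S$ contains a slot symbol of Alice~2. By Claims~\ref{clm:base} and~\ref{clm:wrong}, up to additive terms $o(F)$,
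\begin{align*}
\|H\|&\le2\omega W+2\Delta\le370\Delta,\\
\|U\cap H\|&\le2\beta\|H\|+2\Delta\le\tfrac{41}2\Delta,\\
|S|&\le\beta\|U\cap H\|\le\tfrac{41}{80}\Delta.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{clm:gain}
If $\{Q(x_1),Q(x_2)\}=\{0,1\}$, then $\Delta\ge F/6770-o(F)$.
\end{claim}

\begin{proof}
Let $X=U\setminus H$. Every symbol sent during $X$ belongs to a window with the intended role. Apart from the end steps of the spans, a step $t\in G\cap X$ therefore has $u_2(t)=u_1(t)=Q(x_1)$. Alice~2 sends the opposite bit in her slots and a wave elsewhere. Since $X$ has $O(F/V_{x_1})$ intervals and $V_{x_2}\le V_{x_1}/M$, we obtain
\[
|G\cap X|\le\tfrac{1-\beta}2\|X\|+o(F),\qquad\text{and so}\qquad \Delta\ge\tfrac\beta2\|X\|-o(F).
\]
All of Alice~1's slot symbols outside $H$ are sent during $X$, and she speaks in every step of $G$. Hence $\|X\|\ge\beta|G\setminus H|-o(F)$. Finally, $|G|\ge F/2-\Delta$, so Claim~\ref{clm:wrong} gives $|G\setminus H|\ge F/2-185\Delta-o(F)$. Together, these bounds yield $3200\Delta\ge F/2-185\Delta-o(F)$.
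\end{proof}

By~\eqref{eq:surplus} and Claim~\ref{clm:loss}, we have $c_1+c_2-z/3\ge F/2+\frac{39}{80}\Delta-o(F)$. Claim~\ref{clm:base} gives $\Delta\ge-o(F)$, which proves the first case of~\eqref{eq:goal}. The second case follows from Claim~\ref{clm:gain}, because $\frac{39}{80\cdot6770}>7.2\cdot10^{-5}>7\delta$. This proves Lemma~\ref{lem:phase}.\qed

\section{An upper bound for the binary alphabet}\label{app:upper}

For completeness we recall the standard attack with three inputs~\cite{Ber64,EGH16}.

\begin{theorem}
Suppose that three inputs of Alice give distinct transcripts with the same input of Bob. If Bob must answer after receiving $n$ bits, then $\lceil n/3\rceil$ substitutions defeat every deterministic scheme.
\end{theorem}

\begin{proof}
Put $k=\lceil n/3\rceil$. Eve runs Alice on all three inputs, delivers Bob's bits intact, and gives Bob the majority of the three replies. Each bit adds at most one to the sum of the three costs. If the second smallest cost never reaches $k$, two inputs explain Bob's view within the budget.

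Otherwise it reaches $k$ after some number $t$ of bits, and the smallest cost is then at most $t-2k$. From that point Eve forwards the replies of the Alice with the second smallest cost. The smallest cost ends at no more than $n-2k\le k$, so again two inputs explain Bob's view.
\end{proof}

Taking $n=(1-2\rho)N$ rules out every $\rho>1/8$ with early output, for large $N$. Taking $n=N$ rules out every $\rho>1/6$ with final output.

\end{document}
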